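\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tens}{Tens}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
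\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\bA}{\mathbb A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}

\title{Smooth noncommutative limits of degenerating projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A degenerating family of smooth projective varieties need not have a smooth
limit, even if its monodromy is finite. We study the same problem for its
derived category. For threefolds with trivial Brauer group acquiring simple
singularities, the derived category has a smooth and proper limit after a
finite base change if and only if the monodromy is finite. In even dimensions,
simple singularities never obstruct such a limit. Both results come from a
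criterion valid in all dimensions: a smooth and proper limit exists whenever
the singularity category of the special fiber of a regular model has a full
exceptional collection.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:introduction}

A \emph{smooth and proper noncommutative variety} over a commutative ring is
the category of perfect modules over a dg algebra which is perfect both over
the ring and as a bimodule over itself. Let $R$ be the local ring of a smooth
complex curve at a closed point, with uniformizer $t$, fraction field $K$ and
residue field $k=\mathbb C$. We say that a $K$-linear category has
\emph{good reduction} if it is the generic fiber of a smooth and proper
noncommutative variety over $R$. It has \emph{potentially good reduction} if
this holds after a finite base change.

In \cite{ACOU}, Abdelgadir, Chan, Okawa and Ueda let the stacky points of an
orbifold curve collide. Besides the obvious limit, which is a singular stack,
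they find a second flat limit, which is noncommutative and has finite
homological dimension. They are motivated by a compact moduli space of
noncommutative cubic surfaces, in which cubic surfaces with rational double
points are replaced by smooth noncommutative surfaces. The general problem
behind both constructions is to decide which degenerations have smooth
noncommutative limits. In other words, for which smooth projective $X$ over
$K$ does $\Perf X$ have potentially good reduction?

Let $X_t$ be a nearby complex fiber. A necessary condition is that the
monodromy on its cohomology be finite (Lemma~\ref{lm:monodromy}). For abelian
varieties this condition gives a smooth commutative limit, by the criterion of
N\'eron, Ogg and Shafarevich. For threefolds it does not. Clemens, Friedman and
Morgan observed that a Calabi--Yau threefold acquiring an $A_2$-singularity has
finite monodromy and no smooth filling; see \cite[Section~1]{CvS}. Our first
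theorem restores the criterion for such families, provided that the limit is
allowed to be noncommutative.

\begin{theorem}\label{th:simple}
Let $\cX$ be a flat projective $R$-scheme of relative dimension $n\ge2$ with
smooth generic fiber $X$. Assume that the special fiber has only simple
\textup(that is, ADE\textup) hypersurface singularities.
\begin{enumerate}[1.]
\item If $n$ is even, then $\Perf X$ has potentially good reduction.
\item Suppose that $n=3$, that $H^2(X_t,\cO)=0$, and that $H^3(X_t,\bZ)$ is
torsion-free. Then $\Perf X$ has potentially good reduction if and only if the
monodromy is finite.
\end{enumerate}
\end{theorem}

Nothing is assumed about the singularities of the total space or about the
canonical class. The cohomological hypothesis in the second part says that the
Brauer group of $X_t$ vanishes. It holds for all complete intersection
threefolds in projective space. For example, a pencil of quintic threefolds
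with smooth total space which acquires a cusp has a smooth noncommutative limit
after a base change.

Our general results allow orbifolds and non-isolated singularities. By a
\emph{regular degeneration} we mean a regular Deligne--Mumford stack $\cX$,
flat and proper over $R$ of relative dimension $n\ge1$, with projective coarse
moduli space, whose special fiber $X_0$ has a non-empty open substack that is a
smooth scheme. Its generic fiber is denoted by $X$.

\begin{theorem}\label{th:double}
Let $\cX$ be a regular degeneration such that $X_0=X_++X_-$, where $X_\pm$ are
smooth, possibly disconnected divisors meeting transversally along $D$. Assume
that $\Perf D$ has a full exceptional collection and that the restriction map
\begin{equation}\label{eq:restriction}
 K_0(X_+)\oplus K_0(X_-)\to K_0(D)
\end{equation}
is surjective. Then $\Perf X$ has good reduction.
\end{theorem}

For some singularities the surjectivity holds for local reasons. The first
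class below contains singularities of arbitrarily high multiplicity.

\begin{corollary}\label{cr:local}
Let $\cX$ be a regular flat projective $R$-scheme of relative dimension
$n\ge2$. Assume that each singular point of $X_0$ is either a Brieskorn--Pham
singularity $\sum_{i=0}^nx_i^{a_i}=0$ with pairwise coprime exponents, or an
odd-dimensional singularity of type $A_{2l}$, $E_6$ or $E_8$. Then $\Perf X$
has potentially good reduction.
\end{corollary}

Theorem~\ref{th:double} is in turn deduced from a statement about the
singularity category $\Dsg(X_0)=D^b(\operatorname{coh}X_0)/\Perf X_0$, which we
do not complete with respect to idempotents. This category is $2$-periodic. We
call a sequence $(M_1,\dots,M_m)$ of its objects a \emph{full exceptional
collection} if it generates $\Dsg(X_0)$ as a thick subcategory and, for
$j\ge i$,
\[
 \Ext^p_{\Dsg(X_0)}(M_j,M_i)=
 \begin{cases}k&\text{if $j=i$ and $p$ is even},\\0&\text{otherwise}.\end{cases}
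\]

\begin{theorem}\label{th:main}
If $\cX$ is a regular degeneration and $\Dsg(X_0)$ has a full exceptional
collection, then $\Perf X$ has good reduction.
\end{theorem}

The closest earlier result is the categorical absorption of singularities of
Kuznetsov and Shinder \cite{KS1}, applied to Fano threefolds in \cite{KS2}.
They obtain a smooth and proper family from objects $M_i$ which are
semiorthogonal already in $D^b(\operatorname{coh}X_0)$ and have Ext-algebra
$k[u]$, $\deg u=2$, there. Such objects become exceptional on $\cX$, so by
Serre duality they cannot exist if the canonical bundle is trivial.
Theorem~\ref{th:main} asks for the same conditions in large degrees only. The
surjectivity of \eqref{eq:restriction} is a condition of the kind studied by
Kalck, Pavic and Shinder \cite{KPS}, as an obstruction to semiorthogonal
decompositions of singular varieties. Alexeev and Kuznetsov \cite{AK} treat a
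curve breaking into two components, after adding an exceptional object to its
derived category. Our construction leaves the generic fiber unchanged. The first
part of Theorem~\ref{th:simple} is classical for $n=2$, by simultaneous
resolution. For nodal families in higher even dimensions, Kuznetsov \cite{Ku}
constructs a simultaneous categorical resolution, which is a stronger
conclusion.

The limits constructed here depend on choices, and we do not claim that they
are categorical resolutions of $X_0$. We do not settle the problem for
arbitrary degenerations.

The idea of the proof is to modify $\Perf\cX$ along the special fiber until
absorption becomes possible. We freely adjoin torsion morphisms, and route them
through skyscraper sheaves at distinct points so that the category stays
proper. That finitely many morphisms suffice follows from a relative version of
Efimov's Wall finiteness obstruction for dg categories \cite{Ef}. The
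obstruction is a matrix of integers, and we cancel it by adjoining one more
morphism, whose target is a line bundle.

Section~\ref{sc:cells} introduces the operation of adjoining a morphism, and
Section~\ref{sc:Wall} contains the finiteness obstruction. They are combined in
Section~\ref{sc:surgery}. Theorems~\ref{th:main}, \ref{th:double} and
\ref{th:simple} are then proved in Sections~\ref{sc:index}, \ref{sc:double} and
\ref{sc:simple}, in this order.

\subsection{Notations and Conventions}

Apart from $\Dsg$ and categories of all modules, a category is a small
idempotent-complete $R$-linear stable $\infty$-category, or equivalently a dg
category over $R$ up to Morita equivalence. Functors are exact and $R$-linear,
and algebras are associative dg $R$-algebras. All operations are derived. In
particular $\Hom$ is a complex, and $\otimes$ means $\otimes^{\mathbf L}_R$. We
write $A^e=A^{\mathrm{op}}\otimes A$, and $F^R$ for the right adjoint of $F$.
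The thick subcategory generated by $y$ is $\langle y\rangle$. An object is
\emph{torsion} if a power of $t$ kills its identity. Since $R$ is a discrete
valuation ring, $\langle V\otimes y\rangle=\langle y\rangle$ for every torsion
object $y$ and every non-zero $V\in\Perf R$.

We use the following theorem of Thomason \cite[Theorem~2.1]{Th}. Let $\cD$ be a
strictly full triangulated subcategory of $\cC$ which is \emph{dense}, meaning
that every object of $\cC$ is a direct summand of an object of $\cD$. Then an
object of $\cC$ belongs to $\cD$ if and only if its class lies in the image of
$K_0(\cD)\to K_0(\cC)$.

\section{Nilpotent cells and Fredholm functors}\label{sc:cells}

\begin{definition}
A category $\cC$ is \emph{saturated} if it has a generator, its morphism
complexes are perfect over $R$, and all functors $\cC\to\Perf R$ and
$\cC^{\mathrm{op}}\to\Perf R$ are representable. A functor $H$ between
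saturated categories is \emph{nuclear} if the bimodule $\Hom(-,H(-))$ is
perfect.
\end{definition}

Functors between saturated categories have both adjoints, and semiorthogonal
components of saturated categories are saturated. The nuclear functors form the
thick subcategory generated by the functors $y\mapsto\Hom(c,y)\otimes d$, that
is, by the functors factoring through $\Perf R$. Hence they are stable under
taking adjoints, and under composition with arbitrary functors on either side.
A saturated category is smooth and proper if and only if its identity functor
is nuclear.

For a morphism $f\colon a\to b$ in any category $\cC$, let
$j\colon\cC\to\cC\langle f\rangle$ be the universal functor equipped with a
null-homotopy of $j(f)$. We usually omit $j$ from the notation for objects.

\begin{definition}
We say that $\cC\langle f\rangle$ is obtained by attaching a \emph{nilpotent
cell} if $a$ is torsion and $\Hom_\cC(b,a)=0$.
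\end{definition}

\begin{lemma}\label{lm:cell}
Let $\cC'=\cC\langle f\rangle$ be obtained from a saturated category $\cC$ by
attaching a nilpotent cell. For $y,y'\in\cC$ there is a natural triangle
\begin{equation}\label{eq:cell}
 \Hom_\cC(b,y')\otimes\Hom_\cC(y,a)\to\Hom_\cC(y,y')\to\Hom_{\cC'}(y,y').
\end{equation}
The category $\cC'$ is saturated, the cones of $\id\to j^Rj$ and $jj^R\to\id$
are nuclear, and $j$ induces an equivalence of generic fibers.
\end{lemma}

\begin{proof}
Take a dg model of $\cC$ whose morphism complexes are cofibrant over $R$. A
model of $\cC'$ is obtained by freely adjoining $\xi\colon a\to b$ of degree
$-1$ with $d\xi=f$. Filter morphisms by the number of occurrences of $\xi$. The
graded pieces with at least two occurrences have a tensor factor
$\Hom_\cC(b,a)$ and are acyclic. This gives \eqref{eq:cell}, the properness of
$\cC'$, and the assertion on $\id\to j^Rj$.

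The fiber of the multiplication map $\cC'\otimes_\cC\cC'\to\cC'$ is the free
bimodule on $\xi$. Thus there is a triangle
\[
 \Hom_{\cC'}(b,-)\otimes\Hom_{\cC'}(-,a)[1]\to\cC'\otimes_\cC\cC'\to\cC'.
\]
Tensor it with a left or right $\cC'$-module $\lambda$ that is perfect over
$R$. The first term becomes representable. The second becomes the module
induced from $\lambda|_\cC$, which is representable too. So $\cC'$ is
saturated, and the triangle shows that the cone of $jj^R\to\id$ is nuclear.
Finally $a$ vanishes over $K$, so that a null-homotopy of $f$ is no additional
datum there.
\end{proof}

Attaching a nilpotent cell along the zero morphism $a\to b[1]$ will be called
\emph{adjoining a free arrow} $a\to b$. In this case \eqref{eq:cell} becomes
\begin{equation}\label{eq:free}
 \Hom_{\cC'}(y,y')=\Hom_\cC(y,y')\oplus
 \bigl(\Hom_\cC(b,y')\otimes\Hom_\cC(y,a)\bigr).
\end{equation}

\begin{definition}
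A functor $F\colon\cB\to\cT$ between saturated categories is \emph{Fredholm} if
\begin{enumerate}[(F1)]
\item the functor $C_F=\cone(\id_\cB\to F^RF)$ is nuclear, and
\item $\id_\cT$ lies in the thick subcategory generated by the nuclear functors
and the functors $FH$ with $H\colon\cT\to\cB$.
\end{enumerate}
The \emph{index} of $F$ is the class of $C_F$ in $K_0(\Perf\cB^e)$.
\end{definition}

By Lemma~\ref{lm:cell}, if $F$ is Fredholm and $j$ is the attachment of a
nilpotent cell to $\cT$, then $jF$ is Fredholm.

\section{A relative finiteness obstruction}\label{sc:Wall}

Fix an algebra $T$ and a generator $P$ of $\Perf T^e$. A \emph{$T$-algebra} is
an algebra with a morphism from $T$. For $p\in\bZ$, let
$\epsilon_p\colon\Tens_T(P[p])\to T$ be the augmentation of the tensor algebra.
A morphism of $T$-algebras is \emph{cellular} if it is equivalent to a finite
composition of pushouts of morphisms $\epsilon_p$. A $T$-algebra $A$ is
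\emph{cellular} if $T\to A$ is.

The next proposition is modeled on Efimov's theorem \cite{Ef}, which identifies
the class of the diagonal bimodule as the obstruction to a finite cell
structure. Step~1 of the proof adapts an argument of To\"en and Vaqui\'e
\cite{TV}, and Step~3 is Mather's mapping torus trick \cite{Ma}. We use no
result of these papers.

\begin{proposition}\label{pr:Wall}
Let $B$ be a $T$-algebra which is perfect over $R$ and as a right $T$-module.
Assume that $\Omega=\fib(B\otimes_TB\to B)$ is a perfect $B$-bimodule whose
class in $K_0(\Perf B^e)$ is zero. Then $B$ is cellular.
\end{proposition}

\begin{proof}
\emph{Step 1: $B$ is a compact $T$-algebra.}
Let $A=\colim A_i$ be a filtered colimit of $T$-algebras. Let $\cM_B(A)$ be the
category of $B$-$A$-bimodules which are perfect over $A$, and define $\cM_T(A)$
likewise. The space $\Map_T(B,A)$ is the fiber over $A$ of the map of maximal
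subgroupoids induced by $\cM_B(A)\to\cM_T(A)$. It therefore suffices to show
that
\begin{equation}\label{eq:colim}
 \colim\cM_B(A_i)\to\cM_B(A)\times_{\cM_T(A)}\colim\cM_T(A_i)
\end{equation}
is an equivalence. For $M$ in $\cM_B(A_i)$ or $\cM_B(A)$, there is a triangle
\begin{equation}\label{eq:bar}
 \Omega\otimes_BM\to B\otimes_TM\to M .
\end{equation}
Its first term lies in $\langle B\otimes M\rangle$, so it is a perfect
bimodule. The cone of $\Hom_{B,A}(M,M')\to\Hom_{T,A}(M,M')$ is
$\Hom_{B,A}(\Omega\otimes_BM,M')$, whose formation thus commutes with the
colimit. Hence \eqref{eq:colim} is fully faithful.

Now let $M\in\cM_B(A)$ and $N_i\in\cM_T(A_i)$ be given, together with an
isomorphism $N_i\otimes_{A_i}A\simeq M$ of $T$-$A$-bimodules. After increasing
$i$, the first map of \eqref{eq:bar} descends to a map from a perfect
$B$-$A_i$-bimodule to $B\otimes_TN_i$. Its cone $M_i$ is perfect over $A_i$,
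because $B$ is perfect over $R$ and over $T$. The composite
$N_i\to B\otimes_TN_i\to M_i$ becomes the given isomorphism over $A$. As both
ends are perfect over $A_i$, it is an isomorphism after increasing $i$ again.
So \eqref{eq:colim} is essentially surjective.

\emph{Step 2: $B$ is a retract of a cellular algebra.}
Cellular morphisms are stable under composition and pushout. They are also
stable under passing from $A\to A'$ to the codiagonal $A'\sqcup_AA'\to A'$.
Indeed, the codiagonal of $\epsilon_p$ is $\epsilon_{p+1}$, and codiagonals
commute with pushouts. Moreover, the codiagonal of $A\to A'\to A''$ is a pushout
of that of $A\to A'$, followed by that of $A'\to A''$.

Any morphism $A\to A'$ of cellular algebras is therefore cellular, since it
factors as $A\to A\sqcup_TA'\to A'$, where the second map is a pushout of the
codiagonal of $T\to A$. So cellular algebras are closed under finite colimits.
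They are compact, and maps from them detect equivalences because $P$ is a
generator. It follows that every $T$-algebra is a filtered colimit of cellular
ones. By Step~1, there are a cellular algebra $A$ and morphisms
$B\xrightarrow{\sigma}A\xrightarrow{\rho}B$ with $\rho\sigma\simeq\id$.

\emph{Step 3: $\Tens_B(\Omega[1])$ is cellular.}
The coequalizer $L$ of $\id_A$ and $\sigma\rho$ is cellular. For maps of spaces
$p\colon Y\to Z$ and $q\colon Z\to Y$, the homotopy fixed point spaces of $pq$
and $qp$ are equivalent. Hence $L$ is also the coequalizer of $\id_B$ and
$\rho\sigma\simeq\id_B$. For every $T$-algebra $A'$ we obtain
\[
 \Map_T(L,A')\simeq\Map\bigl(S^1,\Map_T(B,A')\bigr)
 \simeq\Map_T\bigl(B,A'\otimes C^*(S^1,R)\bigr).
\]
As an augmented associative algebra, $C^*(S^1,R)$ is the trivial square-zero
extension $R\oplus R[-1]$. A point of the last space is thus a morphism
$B\to A'$ together with a $T$-derivation $B\to A'[-1]$, that is, a bimodule map
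$\Omega[1]\to A'$. Therefore $L\simeq\Tens_B(\Omega[1])$.

\emph{Step 4: the augmentation $L\to B$ is cellular.}
Consider the $B$-bimodules $N$ such that $\Tens_B(N[p])\to B$ is cellular for
all $p$. They include $B\otimes_TP\otimes_TB$, which generates $\Perf B^e$. They
are closed under extensions: for a triangle $N'\to N\to N''$, the morphism
$\Tens_BN\to\Tens_BN''$ is a pushout of $\Tens_BN'\to B$. So they include a
dense triangulated subcategory of $\Perf B^e$, which contains $\Omega$ by
Thomason's theorem. Thus $T\to L\to B$ is cellular.
\end{proof}

\section{Surgery along a Fredholm functor}\label{sc:surgery}

In the application of the following theorem, the $\tau_i$ will be skyscraper
sheaves.

\begin{theorem}\label{th:surgery}
Let $F\colon\cB\to\cT$ be a Fredholm functor of index zero, where all objects
of $\cB$ are torsion. Let $G\in\cT$ be a non-zero torsion object with
$F(\cB)\subset\langle G\rangle$. Assume that there are an object
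$c\in\langle G\rangle$ and non-zero torsion objects $\tau_1,\tau_2,\dots$ of
$\cT$ with the following properties:
\begin{enumerate}[(a)]
\item $\Hom(\tau_i,\tau_j)=0$ for $i\ne j$, and all the complexes
$\End(\tau_i)$ are isomorphic to one complex $V$.
\item $\Hom(\tau_i,G)=0$ for all $i$.
\item For each $i$ there is a morphism $c\to\tau_i$ inducing an isomorphism on
$\Hom(G,-)$.
\end{enumerate}
Then the generic fiber of $\cT$ has good reduction.
\end{theorem}

\begin{proof}
\emph{Step 1: a finite presentation of $\cB$.}
Let $E$ be a generator of $\cB$ and put $N=\Hom(E,-)\otimes G$. Replacing $F$ by
$F\oplus N\oplus N[1]$ preserves all the hypotheses. Let $\Phi$ be the left
adjoint of $F$. Now $\Phi G$ has the direct summand $\End(G)^\vee\otimes E$, and
hence generates $\cB$. Put $T=\End(G)$ and $B=\End(\Phi G)$. The restriction of
$\Phi$ to $\langle G\rangle=\Perf T$ is the extension of scalars
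$\Perf T\to\Perf B=\cB$.

Since $F\Phi G\in\langle G\rangle$, the right $T$-module $B=\Hom(G,F\Phi G)$ is
perfect, and $B\otimes_TB$ is the bimodule of the functor $\Phi F$. So $\Omega$
is the bimodule of $\fib(\Phi F\to\id)$, which is the left adjoint of $C_F$.
Taking left adjoints is an exact anti-equivalence on nuclear endofunctors. Hence
$\Omega$ is perfect of class zero.

Put $a=c\oplus(V\otimes G)$. The bimodule $P=T\otimes\Hom(G,a)$ has the direct
summand $V\otimes T^e$, so it generates $\Perf T^e$. For a $T$-algebra $A$, a
bimodule map $P[p]\to A$ is the same as a morphism $a\to G[-p]$ in $\Perf A$.
Proposition~\ref{pr:Wall} therefore gives algebras
$T=T_0\to T_1\to\dots\to T_\ell=B$ with
\[
 \Perf T_s=(\Perf T_{s-1})\langle f_s\rangle,\qquad f_s\colon a\to G[p_s].
\]
These cells need not be nilpotent. We will replace them by nilpotent ones.

\emph{Step 2: new sources for the cells.}
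Let $\cT_0$ be obtained from $\cT$ by successively adjoining free arrows
$G\to\tau_i$ for $1\le i\le\ell$. By (b) and \eqref{eq:free}, morphisms out of
the $\tau_i$ and morphisms into $G$ are unchanged at each step. In particular,
all these cells are nilpotent, and $\langle G\rangle$ is unchanged. The induced
functor $F_0\colon\cB\to\cT_0$ is Fredholm. Its left adjoint $\Phi_0$ agrees
with $\Phi$ on $\langle G\rangle$ and kills the $\tau_i$. By (a),
\[
 \Hom_{\cT_0}(G,\tau_i)=\Hom_\cT(G,\tau_i)\oplus
 \bigl(\End(\tau_i)\otimes\End(G)\bigr).
\]
So the morphism in (c) and the new arrow give a morphism $a\to\tau_i$ inducing
an isomorphism on $\Hom_{\cT_0}(G,-)$. Let $a_i$ be its fiber. It is a torsion
object.

\emph{Step 3: attaching the cells.}
We construct categories $\cT_1,\dots,\cT_\ell$, each obtained from the previous
one by attaching a nilpotent cell, such that
\begin{gather}
 \Hom_{\cT_s}(G,a_i)=\Hom_{\cT_s}(\tau_j,a_i)=0
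 \qquad(i>s,\ j\ne i),\label{eq:orthogonal}\\
 \cT_s/\langle\tau_1,\dots,\tau_s\rangle\simeq
 \bigl(\cT_0/\langle\tau_1,\dots,\tau_s\rangle\bigr)\sqcup_{\Perf T}\Perf T_s
 \quad\text{under }\cT_0.\label{eq:pushout}
\end{gather}
Both statements hold for $s=0$. Assume them for $s-1$. By \eqref{eq:pushout},
$f_s$ defines a morphism in $\cT_{s-1}/\langle\tau_1,\dots,\tau_{s-1}\rangle$.
Represent it by a diagram $a\to b_s\leftarrow G[p_s]$ in $\cT_{s-1}$, where the
cone of the second arrow lies in $\langle\tau_1,\dots,\tau_{s-1}\rangle$. Let
$g_s$ be the composite $a_s\to a\to b_s$, and put
$\cT_s=\cT_{s-1}\langle g_s\rangle$.

As $b_s\in\langle G,\tau_1,\dots,\tau_{s-1}\rangle$, we have
$\Hom_{\cT_{s-1}}(b_s,a_i)=0$ for all $i\ge s$. For $i=s$ this says that the
cell is nilpotent. For $i>s$ it gives \eqref{eq:orthogonal}, by
\eqref{eq:cell}. Modulo $\tau_1,\dots,\tau_s$, the arrow $g_s$ is isomorphic to
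$f_s$. Attaching a cell and taking a quotient are both pushouts, so they
commute, and \eqref{eq:pushout} follows.

\emph{Step 4: removing $\cB$.}
Let $\cD$ be the category \eqref{eq:pushout} for $s=\ell$. The functor $\Phi_0$
and the identity of $\Perf T_\ell=\cB$ define a functor $\cD\to\cB$. Passing to
all modules turns the pushout into a fiber product
\[
 \Ind\cD=\Ind\bigl(\cT_0/\langle\tau_1,\dots,\tau_\ell\rangle\bigr)
 \times_{D(T)}D(B),
\]
and the right adjoint of $\cD\to\cB$ sends $y$ to $(F_0y,y)$. The first factor
is a full subcategory of $\Ind\cT_0$. Since $F_0y\in\langle G\rangle$, the
restriction map $\Hom(F_0y,F_0y')\to\Hom_T(y,y')$ is an isomorphism. Hence this
right adjoint is fully faithful. The same then holds for the right adjoint
$F_\ell$ of the composite $\Phi_\ell\colon\cT_\ell\to\cD\to\cB$. As $\cT_\ell$
is saturated, $F_\ell$ takes values in $\cT_\ell$, and we obtain a
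semiorthogonal decomposition
\[
 \cT_\ell=\langle F_\ell\cB,\cA\rangle,\qquad\cA=\ker\Phi_\ell .
\]
The generic fiber of $\cB$ is zero. By Lemma~\ref{lm:cell}, $\cA$ is therefore a
saturated category with the same generic fiber as $\cT$.

It remains to show that $\id_\cA$ is nuclear. Let $j\colon\cT_0\to\cT_\ell$ be
the natural functor, and let $\pi\colon\cT_\ell\to\cA$ be the projection. From
$\Phi_\ell j=\Phi_0$ we get $F_0=j^RF_\ell$. The cone of $jj^R\to\id$ is nuclear
and $\pi F_\ell=0$, so $\pi jF_0=\pi jj^RF_\ell$ is nuclear. Condition (F2) for
$jF_0$ now shows that $\pi$ is nuclear. So is its restriction $\id_\cA$.
\end{proof}

\section{Exceptional collections in singularity categories}\label{sc:index}

Let $\cX$ be a regular degeneration, and let $\iota\colon X_0\to\cX$ be the
inclusion. We omit $\iota_*$ from the notation. If $y,y'\in\Perf\cX$ and one of
them is torsion, then $\chi(y,y')$ denotes the alternating sum of the lengths of
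the cohomology modules of $\Hom_\cX(y,y')$.

\begin{lemma}\label{lm:diagonal}
The category $\Perf\cX$ is saturated. Its identity functor lies in the thick
subcategory generated by the nuclear functors and the functors
\begin{equation}\label{eq:external}
 y\mapsto\mathbf R\Gamma(X_0,L\otimes_{\cO}\iota^*y)\otimes_kM,
 \qquad L,M\in D^b(\operatorname{coh}X_0).
\end{equation}
If $M$ is perfect on $X_0$, then \eqref{eq:external} is nuclear.
\end{lemma}

\begin{proof}
For the stacks considered here, the category of perfect complexes has a
generator, and perfect complexes on a product are generated by external products
\cite{HR,BFN}. In particular, perfect bimodules over $\Perf\cX$ are perfect
complexes on $\cX\times_R\cX$.

The sheaf $\cO_\Delta$ is perfect on the generic fiber. By Thomason's theorem,
there is a morphism from a perfect complex to $\cO_\Delta\oplus\cO_\Delta[1]$
which is an isomorphism over $K$. Its cone lies in the thick subcategory
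generated by coherent sheaves on $X_0\times X_0$. These are generated by the
external products $L\boxtimes_kM$, by noetherian induction on pairs $(Z,Z')$ of
reduced closed substacks of $X_0$. Indeed, choose smooth dense open substacks
$U\subset Z$ and $U'\subset Z'$. External products generate on $U\times U'$, and
what remains is supported on
$((Z\setminus U)\times Z')\cup(Z\times(Z'\setminus U'))$. The kernel
$L\boxtimes_kM$ gives \eqref{eq:external}. This proves the assertion on the
identity functor.

The composite of a functor $\lambda\colon\Perf\cX\to\Perf R$ with
\eqref{eq:external} is a finite sum of shifts of
$\Hom_\cX((\iota_*L)^\vee,-)$. It is representable because $\cX$ is regular. The
composite of $\lambda$ with a functor having a perfect kernel is also
representable. Hence so is $\lambda=\lambda\circ\id$. Contravariant functors are
handled by the duality $y\mapsto y^\vee$.

Finally, $\Perf X_0$ is generated by objects $\iota^*y'$. For $M=\iota^*y'$, the
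functor \eqref{eq:external} is $\Hom_\cX((\iota_*L)^\vee,-)\otimes y'$.
\end{proof}

Let $\cO(1)$ be the pull-back of an ample line bundle on the coarse moduli
space.

\begin{lemma}\label{lm:acyclic}
Let $y\in\Perf\cX$ be supported on a closed subset $Z\subset X_0$. For all
sufficiently large $N$, there is $y'\in\Perf\cX$ supported on $Z$ such that
$\Hom(\cO(-N),y')=0$, and $\chi(z,y')=\chi(z,y)$ for every torsion object $z$.
\end{lemma}

\begin{proof}
By additivity, we may assume that $y$ is a torsion-free sheaf on an integral
closed substack of $Z$. Take $N$ so large that $y(N)$ has no higher cohomology.
A non-zero section of $y(N)$ has non-zero value at some closed point $x$, and
this value is invariant under the stabilizer. So there is a surjection
$y(N)\to\cO_x$ onto the trivial representation of the stabilizer which does not
kill the section. Its kernel is torsion-free, has no higher cohomology, and has
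$h^0$ smaller by one. By iterating, we find a subsheaf $y''\subset y$ such that
$\Hom(\cO(-N),y'')=0$ and $[y]-[y'']$ is a sum of classes $[\cO_x]$.

Write the regular representation of the stabilizer of $x$ as $\cO_x\oplus r_x$.
Then $\Hom(\cO(-N),r_x)=0$. Moreover $\chi(z,\cO_x\oplus r_x)$ is the rank of
$z$ at $x$, which is zero if $z$ is torsion. So we can take
$y'=y''\oplus\bigoplus r_x[1]$.
\end{proof}

We recall some standard facts on hypersurfaces; cf.~\cite{Or1}. The algebra
$k^e=k\otimes k$ is an exterior algebra on a generator of degree $-1$, and
$\Ext^*_{k^e}(k,k)=k[u]$ with $\deg u=2$. A $k^e$-module $C$ with
finite-dimensional cohomology is perfect if and only if $\Hom_{k^e}(k,C)$ has
finite-dimensional cohomology. The Euler characteristic $\delta(C)$ of the
latter complex defines an isomorphism $K_0(\Perf k^e)\to\bZ$, with
$\delta(k^e)=-1$.

For $M,M'\in D^b(\operatorname{coh}X_0)$, the complex $\Hom_\cX(M,M')$ is a
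$k^e$-module, and
\[
 \Hom_{X_0}(M,M')=\Hom_{k^e}\bigl(k,\Hom_\cX(M,M')\bigr).
\]
The cohomology of this complex is a finitely generated $k[u]$-module. The cone
of $u$ is $\Hom_\cX(M,M')$, and inverting $u$ gives the morphisms in
$\Dsg(X_0)$. In particular, $\chi(M,M')$ is the Euler form of the $2$-periodic
category $\Dsg(X_0)$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Represent the exceptional collection by
$M_1,\dots,M_m\in D^b(\operatorname{coh}X_0)$. We may assume $m\ge1$, by
Lemma~\ref{lm:diagonal}. The matrix $\chi_{ji}=\chi(M_j,M_i)$ is upper
unitriangular and does not depend on the representatives. For $j\ge i$ put
\[
 C_{ji}=\begin{cases}
 \Hom_\cX(M_j,M_i)&\text{if }j>i,\\
 \cone\bigl(k\to\End_\cX(M_i)\bigr)&\text{if }j=i.
 \end{cases}
\]
By exceptionality, $\Ext^*_{X_0}(M_j,M_i)$ is finite-dimensional for $j>i$, and
$k[u]\to\Ext^*_{X_0}(M_i,M_i)$ is injective with finite-dimensional cokernel. So
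the $C_{ji}$ are perfect $k^e$-modules. Put $d_{ji}=\delta(C_{ji})$. These
integers do depend on the representatives, which we now adjust.

\emph{Step 1: supports.}
Choose a section $\sigma$ of some $\cO(r)$, $r>0$, whose non-vanishing locus in
$X_0$ is a non-empty smooth irreducible affine scheme. At its generic point,
$M_i$ is a finite sum of shifts of the function field. By clearing powers of
$\sigma$, we obtain a morphism from a finite sum of shifted line bundles on
$X_0$ to $M_i$ which is an isomorphism at this generic point. Replace $M_i$ by
its cone.

There are now a closed subset $Z\subset X_0$ supporting all the $M_i$, and
distinct closed points $x_1,x_2,\dots$ of $X_0\setminus Z$ near which $X_0$ is a
smooth scheme. Enlarge $Z$ by one more such point $x_0$. Apply
Lemma~\ref{lm:acyclic} to all the $M_i$ with the same $N$. We obtain a line
bundle $g=\cO(-N)$ and objects $y_1,\dots,y_m$ supported on $Z$ with
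\[
 \Hom(g,y_l)=0,\qquad\chi(M_j,y_l)=\chi_{jl}.
\]
These equalities are unaffected by further changes of representatives.

\emph{Step 2: the integers $d_{ji}$.}
The sheaf $\cO_{x_0}$ is perfect on $X_0$, and $\chi(g,\cO_{x_0})=1$. By adding
shifted copies of it to $M_i$, we arrange that
\[
 \gamma_i:=\chi(g,M_i)=\sum_{l=1}^m\chi_{li}.
\]
Fix $j$, and consider row vectors with entries indexed by $i\le j$. By
unitriangularity, the vectors $(\chi_{li})_i$ for $l<j$ together with
$(\gamma_i)_i$ form a basis of $\bZ^j$. Hence there are integers $c_{jl}$ and
$\alpha_j$ with
\[
 d_{ji}+\sum_{l<j}c_{jl}\chi_{li}=\alpha_j\gamma_i\qquad(i\le j).
\]
Simultaneously replace each $M_j$ by $M_j\oplus P_j$, where
$P_j=\bigoplus_{l<j}(\iota^*\iota_*M_l)^{\oplus c_{jl}}\in\Perf X_0$. Here and
below, a negative multiplicity means a sum of copies shifted by one. The
supports stay in $Z$, and the $\gamma_i$ do not change. By adjunction, the Euler
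form $\chi_{X_0}$ on $X_0$ satisfies
\[
 \chi_{X_0}(\iota^*\iota_*M_l,M_i)=\chi_{li},\qquad
 \chi_{X_0}(M_j,\iota^*\iota_*M_l)=-\chi_{jl},\qquad
 \chi_{X_0}(P_j,P_i)=0 .
\]
Since $\chi_{jl}=0$ for $l<i\le j$, the replacement adds
$\sum_{l<j}c_{jl}\chi_{li}$ to $d_{ji}$. So we may assume that
\begin{equation}\label{eq:rank one}
 d_{ji}=\alpha_j\gamma_i\qquad(i\le j).
\end{equation}

\emph{Step 3: a Fredholm functor of index zero.}
As $(\chi_{jl})$ is invertible over $\bZ$, there is a direct sum $q$ of shifts
of the $y_l$ with $\chi(M_j,q)=\alpha_j$ for all $j$. It is supported on $Z$,
and $\Hom(g,q)=0$. Let $\cT$ be obtained from $\Perf\cX$ by adjoining a free
arrow $q\to g$. This is a nilpotent cell.

Let $\cB$ be the category of perfect modules over the directed dg category with
objects $e_1,\dots,e_m$ and
\[
 \Hom(e_j,e_i)=\begin{cases}
 \Hom_\cT(M_j,M_i)&\text{if }j<i,\\
 k&\text{if }j=i,\\
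 0&\text{if }j>i.\end{cases}
\]
Composition is induced from $\cT$ and from the algebra morphisms
$k\to\End_\cT(M_i)$. All objects of $\cB$ are torsion. By directedness, the
simple left and right modules are perfect, so $\cB$ is saturated. Let
$F\colon\cB\to\cT$ be the functor $e_i\mapsto M_i$.

The $M_i$ and $\Perf X_0$ generate $D^b(\operatorname{coh}X_0)$. For $M=M_i$,
the composite of \eqref{eq:external} with $\Perf\cX\to\cT$ factors through $F$.
So (F2) follows from Lemmas~\ref{lm:diagonal} and \ref{lm:cell}.

The bimodule $C_F$ vanishes at $(e_j,e_i)$ for $j<i$. For $j\ge i$, by
\eqref{eq:free}, its value is
\[
 C_{ji}\oplus\bigl(\Hom_\cX(g,M_i)\otimes\Hom_\cX(M_j,q)\bigr).
\]
The second summand is a tensor product over $R$ of two complexes of $k$-vector
spaces. It is therefore a sum of shifts of $k^e$, and $\delta$ takes the value
$-\alpha_j\gamma_i$ on it. By \eqref{eq:rank one}, each value of $C_F$ is a
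perfect $k^e$-module of class zero. By directedness, $C_F$ has a finite
filtration whose graded pieces are its values, each placed at a single pair
$(e_j,e_i)$. The module $k^e$ placed at a single pair is an external product of
two simple modules, hence a perfect bimodule. Thus $C_F$ is perfect of class
zero, and $F$ is Fredholm of index zero.

\emph{Step 4: surgery.}
Put $G=q\oplus\bigoplus_iM_i$, $c=k\otimes q$ and $\tau_i=\cO_{x_i}$ for
$i\ge1$. In $\Perf\cX$, the objects $G,\tau_1,\tau_2,\dots$ have pairwise
disjoint supports. By \eqref{eq:free}, morphisms out of $\tau_i$ are the same in
$\cT$ as in $\Perf\cX$. The complexes $\End(\tau_i)$ have isomorphic cohomology,
so they are isomorphic over $R$. This gives (a) and (b) of
Theorem~\ref{th:surgery}. Again by \eqref{eq:free},
\[
 \Hom_\cT(G,\tau_i)=\Hom_\cX(g,\tau_i)\otimes\Hom_\cX(G,q),\qquad
 \Hom_\cT(G,q)=\Hom_\cX(G,q).
\]
Since $\Hom_\cX(g,\tau_i)\simeq k$, the morphism
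$c\simeq\Hom_\cX(g,\tau_i)\otimes q\to\tau_i$ defined by the new arrow satisfies
(c). The generic fiber of $\cT$ is $\Perf X$, so Theorem~\ref{th:surgery}
completes the proof.
\end{proof}

\section{Degenerations with a smooth double locus}\label{sc:double}

In the setting of Theorem~\ref{th:double}, the idempotent completion of
$\Dsg(X_0)$ is in general only a deformation of the $2$-periodic derived
category of $D$, as Teleman showed \cite{Te}. We check directly that exceptional
collections survive this deformation.

\begin{proof}[Proof of Theorem~\ref{th:double}]
For $M\in D^b(\operatorname{coh}X_0)$ put
\[
 \rho(M)=\cHom_{X_0}(\cO_{X_+},M)[u^{-1}],\qquad\cE=\rho(\cO_{X_+}).
\]
Then $\cE$ is a quasi-coherent sheaf of $\cO_\cX[u^{\pm1}]$-algebras. Locally
$X_0=\{xy=0\}$, and the periodic resolution of $\cO_{X_+}$ shows that the
cohomology of $\cE$ is $\cO_D[u^{\pm1}]$.

On an affine chart, the singularity category is generated by $\cO_{X_+}$ and
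$\cO_{X_-}\simeq\cO_{X_+}[1]$, since $X_\pm$ are smooth. Hence $\rho(M)$ is a
perfect $\cE$-module, and
$\cHom_{X_0}(M,M')[u^{-1}]\simeq\cHom_\cE(\rho M,\rho M')$. Taking global
sections, we see that $\rho\colon\Dsg(X_0)\to\Perf\cE$ is fully faithful. Its
image is dense, because it contains the generators $y\otimes_{\cO}\cE$ for
$y\in\Perf\cX$.

Put $v=u^{-1}$ and $\cE^-=\tau_{\le0}\cE$. This is a sheaf of $k[v]$-algebras
with cohomology $\cO_D[v]$. A perfect $\cE^-$-module $P$ has a reduction
$\bar P=P\otimes_{\cE^-}\cO_D\in\Perf D$, which is the cone of $v$. The
$k[v]$-module $\Hom(P,P')$ is cohomologically bounded above, and the cone of $v$
on it is $\Hom_D(\bar P,\bar P')$. Since $\deg v=-2$, it follows that
$\Hom(P,P')$ is perfect over $k[v]$, and that it vanishes if
$\Hom_D(\bar P,\bar P')$ does. In particular, $\bar P=0$ implies $P=0$.

Let $(E_1,\dots,E_m)$ be a full exceptional collection on $D$. The Postnikov
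tower of $\cE^-$ consists of square-zero extensions by $\cO_D[2p]$ for $p\ge1$;
see \cite[Section~7.4.1]{Lu}. The obstructions to lifting $E_i$ along this tower
lie in $\Ext_D^{2p+2}(E_i,E_i)=0$. So $E_i=\bar P_i$ for a perfect
$\cE^-$-module $P_i$. By the previous paragraph, $\End(P_i)=k[v]$, and
$\Hom(P_j,P_i)=0$ for $j>i$.

Given any perfect $\cE^-$-module $P$, take successive cones of the evaluation
maps $\Hom(P_i,-)\otimes_{k[v]}P_i\to(-)$ for $i=m,\dots,1$. The result has zero
reduction, hence is zero. Two consequences follow. First, the objects
$P_i[v^{-1}]$ form a full exceptional collection in $\Perf\cE$. Second, there is
an isomorphism $K_0(\Perf\cE)\simeq K_0(D)$ sending $[P[v^{-1}]]$ to $[\bar P]$
for every $P$.

For $M\in\Perf X_\pm$ we have $\rho(M)=M\otimes_{\cO_{X_\pm}}\rho(\cO_{X_\pm})$.
If $M\in\Perf X_+$, then $\rho(M)$ is obtained by inverting $v$ in
$M\otimes_{\cO_{X_+}}\cE^-$, so its class is $[M|_D]$. The module
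$\rho(\cO_{X_-})$ is locally isomorphic to $\cE[-1]$, and its cohomology in
degree one is $\cO(X_+)|_D$. Using its truncation $\tau_{\le1}$ in the same way,
we see that for $M\in\Perf X_-$ the class of $\rho(M)$ is $-[M(X_+)|_D]$.

The surjectivity of \eqref{eq:restriction} thus implies that
$K_0(\Dsg(X_0))\to K_0(\Perf\cE)$ is surjective. By Thomason's theorem, $\rho$
is an equivalence. So $\Dsg(X_0)$ has a full exceptional collection, and
Theorem~\ref{th:main} applies.
\end{proof}

\begin{example}
Let $X$ be an orbifold curve whose coarse curve has reduction of compact type.
After a base change, the coarse curve has a regular semistable model on which
the stacky points extend to disjoint sections. The root stack along these
sections satisfies the hypotheses of Theorem~\ref{th:double}, because $D$ is
finite and the dual graph is a tree. In \cite{ACOU}, the coarse curve is
constant.
\end{example}

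\section{Simple singularities and monodromy}\label{sc:simple}

\begin{lemma}\label{lm:monodromy}
Let $X$ be a smooth projective variety over $K$. If $\Perf X$ has potentially
good reduction, then the monodromy on $H^*(X_t,\mathbb C)$ is finite.
\end{lemma}

\begin{proof}
After a base change there is a smooth and proper model, and it spreads out to a
neighborhood of the closed point in the curve \cite{To}. Its relative periodic
cyclic homology is a vector bundle with the Gauss--Manin connection, which over
the generic point is the $2$-periodic de Rham cohomology of $X$ with its usual
connection; see \cite{PVV}. A connection without pole has trivial local
monodromy.
\end{proof}

We write the equation of a simple singularity of dimension $n\ge2$ as
\begin{equation}\label{eq:normal form}
 f=f_0+u_1v_1+\dots+u_pv_p ,
\end{equation}
where $f_0$ is the usual normal form in two variables if $n$ is odd, and in
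three variables if $n$ is even. It is weighted homogeneous of some degree $h$
for positive integral weights $w=(w_0,\dots,w_n)$, with $u_i$ and $v_i$ of
weight $h/2$. One has $\sum w_i>h$.

We use the following classical facts; see \cite{Sl}. The miniversal deformation
is $f+\sum c_jm_j$, where the $m_j$ are monomials in the variables of $f_0$ of
degree $h-\delta_j$ with $\delta_j>0$. A fiber with $c\ne0$ has only simple
singularities, and their Milnor numbers are smaller than that of $f$. If $n=2$,
the minimal resolution of any fiber is diffeomorphic to the Milnor fiber, so it
is simply connected.

For a positive integer $\nu$ and constants $\bar c_j$, consider the
hypersurfaces
\begin{equation}\label{eq:W}
 W=\Bigl\{f+\sum\bar c_js^{\nu\delta_j}m_j=0\Bigr\}\subset\mathbb P(\nu w,1),
 \qquad D=W\cap\{s=0\},
\end{equation}
in a weighted projective stack. Both $D$ and $W$ are smooth along $D$, and
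$W\setminus D$ is the fiber of the miniversal deformation over $\bar c$.

\begin{lemma}\label{lm:model}
Let $\cX$ be as in Theorem~\ref{th:simple}. After a base change $t=s^N$, a
finite sequence of stacky weighted blow-ups at points of the special fiber gives
a regular degeneration with reduced special fiber $X_o+\sum_eX_e$ of the
following form.
\begin{enumerate}[1.]
\item The components are smooth. The divisor $X_o$ is the strict transform of
$X_0$, and $X_e$ is the strict transform of the $e$-th exceptional divisor
$W_e$.
\item The component $X_e$ meets its \emph{parent}, the component containing the
center of the $e$-th blow-up, transversally along $D_e$, where $(W_e,D_e)$ has
the form \eqref{eq:W}. The $D_e$ are pairwise disjoint, and there are no other
intersections.
\end{enumerate}
\end{lemma}

\begin{proof}
At a singular point of $X_0$, the family is formally given by
$f+\sum c_j(t)m_j=0$ with $c_j(0)=0$. Not all the $c_j$ vanish, since $X$ is
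smooth. Put $\mu=\min_j\operatorname{ord}_t(c_j)/\delta_j$, and choose $N$ such
that $\nu=N\mu$ is an integer. Blow up the point with weights $\nu w$ on the
coordinates $x$ and weight $1$ on $s$. The ideals defining this blow-up have
finite colength, so it is algebraic, and it is projective on coarse moduli
spaces.

Near the exceptional divisor, the result is the quotient by $\Gm$ of
\[
 f(x')+\sum_j\lambda^{-\nu\delta_j}c_j\bigl((\lambda s')^N\bigr)\,m_j(x')=0,
 \qquad(x',s')\ne0,
\]
where $x_i=\lambda^{\nu w_i}x_i'$ and $s=\lambda s'$. The exceptional divisor
$\{\lambda=0\}$ has the form \eqref{eq:W} with $\bar c\ne0$. Along $s'=0$ the
equation reduces to $f(x')=0$ with $x'\ne0$. So along $D$ the total space is
regular, and $\lambda,s'$ are part of a system of coordinates.

The chart $s'\ne0$ is a scheme, and its formation commutes with replacing $N$ by
a multiple. Its special fiber $W\setminus D$ has only simple singularities of
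smaller Milnor number. By induction on the Milnor number, the process terminates
for sufficiently divisible $N$.
\end{proof}

\begin{lemma}\label{lm:exceptional}
For $D$ as in \eqref{eq:W}, the category $\Perf D$ has a full exceptional
collection.
\end{lemma}

\begin{proof}
Multiplying the weights by $\nu$ replaces $\Perf D$ by a product of $\nu$ copies
of itself, so we may take $\nu=1$. Let $\Dsg^{\mathrm{gr}}(f)$ be the graded
singularity category of $k[x]/(f)$, and put $\alpha=\sum w_i-h$. Orlov's theorem
\cite{Or2} says the following. If $\alpha\ge0$, then $\Perf D$ has a
semiorthogonal decomposition into $\Dsg^{\mathrm{gr}}(f)$ and $\alpha$
exceptional objects. If $\alpha\le0$, then $\Dsg^{\mathrm{gr}}(f)$ has one into
$\Perf D$ and $-\alpha$ exceptional objects.

In our case $\alpha>0$, so it suffices to find a full exceptional collection in
$\Dsg^{\mathrm{gr}}(f)$. By the graded form of Kn\"orrer periodicity \cite{Kn},
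this category is unchanged when a summand $uv$ is removed from $f$. For odd $n$
we reduce to two variables. There $\alpha\le0$, and $\Perf D$ is semisimple
because $D$ is smooth of dimension zero. For even $n$ we reduce to $x^{l+1}$ in
type $A_l$, and to three variables in types $D$ and $E$. The category is then a
product of derived categories of Dynkin quivers. This is elementary for
$x^{l+1}$, and is proved in \cite{KST} in the other cases.
\end{proof}

Let $C=\{f=0\}\subset\bA^{n+1}$. Then $C\setminus0$ is the complement of the
zero section in the line bundle $\cO_D(-1)$. Every closed point of $C$ lies on
an orbit closure with normalization $\bA^1$, so it has class zero in the
Grothendieck group $G_0(C)$ of coherent sheaves. The localization sequence
therefore gives
\begin{equation}\label{eq:cone}
 K_0(D)\big/\bigl(1-[\cO_D(-1)]\bigr)K_0(D)\simeq G_0(C\setminus0)\simeq G_0(C).
\end{equation}
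The subgroup divided out on the left consists of the restrictions to $D$ of the
classes pushed forward from $D$ to $W$.

Let $C_0=\{f_0=0\}$. The open subset $\{u_p\ne0\}$ of $C$ is the product of
$\Gm$ and an affine space. By localization, homotopy invariance and induction on
$p$, we find that
\begin{equation}\label{eq:generators}
 G_0(C)\text{ is generated by $[\cO_C]$ and the image of }
 G_0(C_0)\simeq G_0(C_0\times\bA^p),
\end{equation}
where $C_0\times\bA^p=\{u_1=\dots=u_p=0\}\subset C$.

\begin{proof}[Proof of Theorem~\ref{th:simple}]
Take the model of Lemma~\ref{lm:model}. Its dual graph is a tree rooted at
$X_o$. Let $X_+$ and $X_-$ be the unions of the components at even and odd
distance from the root. By Theorem~\ref{th:double} and
Lemma~\ref{lm:exceptional}, good reduction follows once we show that the
restriction map
\begin{equation}\label{eq:total}
 \bigoplus_vK_0(X_v)\to\bigoplus_eK_0(D_e)
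\end{equation}
is surjective, where $v$ runs over all components. By \eqref{eq:cone}, we may
replace the target by $\bigoplus_eG_0(C_e)$.

\emph{The case of even $n$.}
It suffices to show that $K_0(X_e)\to G_0(C_e)$ is surjective for each $e$,
since \eqref{eq:total} is then surjective by induction from the leaves of the
tree. As $X_e$ and $W_e$ agree near $D_e$, we may work with coherent sheaves on
$W=W_e$. Let $W_0$ be the surface defined as in \eqref{eq:W} from $f_0$. A
graded module $M$ over the homogeneous coordinate ring of $W_0$ gives a graded
module $M[v_1,\dots,v_p]$ over that of $W$, on which the $u_i$ act by zero. This
construction is compatible with restriction to $s=0$. By \eqref{eq:generators},
we are reduced to the case $n=2$.

In this case $G_0(C)$ is generated by the classes of line bundles on
$C\setminus0$, and these come from $\Pic D$. Let $W'\to W$ be the minimal
resolution of the rational double points of $W\setminus D$. It is enough to show
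that $\Pic W'\to\Pic D$ is surjective. In the cohomology of stacks, there is an
exact sequence
\[
 H^2(W',\bZ)\to H^2(D,\bZ)\to H^3_c(W'\setminus D,\bZ)
 =H_1(W'\setminus D,\bZ)=0 .
\]
Since $\sum w_i>h$, we have $H^2(W',\cO)=H^2(W,\cO)=0$ and $H^1(D,\cO)=0$. The
exponential sequence gives the required surjectivity.

\emph{The case $n=3$.}
Necessity is Lemma~\ref{lm:monodromy}. Assume conversely that the monodromy is
finite. Let $\Pi_1,\dots,\Pi_r$ be the irreducible components of the divisor
$\{u_1=0\}\subset C$. They correspond to the branches of the curve $C_0$. By
\eqref{eq:generators}, the group $G_0(C)$ is generated by $[\cO_C]$ and the
$[\cO_{\Pi_j}]$, and $\sum_j[\cO_{\Pi_j}]=0$. The same decomposition of $C$
shows that $\Cl C=\bigoplus_j\bZ\Pi_j/\bZ(\sum_j\Pi_j)$. Hence rank and
determinant define an isomorphism
\[
 G_0(C)\simeq\bZ\oplus\Cl C=\bZ\oplus\bigl(\Pic D/\bZ\cO_D(1)\bigr).
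\]
The sheaves $\cO_{X_v}$ generate the summands $\bZ$, because the dual graph is a
tree. By considering the classes $[L]-[\cO]$ for line bundles $L$, we are
reduced to proving that $\bigoplus\Pic X_v\to\bigoplus\Pic D_e$ is surjective.

Simple singularities are rational and Du Bois, so $h^2(\cO)$ is constant in the
original family \cite{KK}. Hence $H^2(X_o,\cO)=H^2(X_0,\cO)=0$. Also
$H^2(X_e,\cO)=H^2(W_e,\cO)=0$ and $H^1(D_e,\cO)=0$, as $W_e$ and $D_e$ are
weighted hypersurfaces of dimension three and two. By the exponential sequence,
it suffices to show that the map $\partial$ vanishes in the Mayer--Vietoris
sequence
\[
 \bigoplus_vH^2(X_v,\bZ)\to\bigoplus_eH^2(D_e,\bZ)
 \xrightarrow{\ \partial\ }H^3(Y,\bZ)
\]
of the stack $Y=\bigcup_vX_v$.

The sheaves of nearby cycles on $Y$ are $\bZ_Y$ in degree zero and
$\bigoplus_e\bZ_{D_e}$ in degree one, and they vanish in higher degrees. Since
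$H^1(D_e,\bZ)=0$, the specialization map $H^3(Y,\bZ)\to H^3(X_t,\bZ)$ is
injective. With rational coefficients, it is a morphism of mixed Hodge
structures to the limit mixed Hodge structure \cite{St}. The latter is pure of
weight three because the monodromy is finite, whereas the image of $\partial$
has weight two. So the image of $\partial$ is a torsion subgroup of
$H^3(X_t,\bZ)$. It vanishes by hypothesis, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:local}]
Since $\cX$ is regular and each singularity $f$ is weighted homogeneous, we have
$t=f(x)$ in suitable formal coordinates. Perform the base change and the first
blow-up in the proof of Lemma~\ref{lm:model} at each singular point. This gives
$W=\{f=s^{\nu h}\}$, which is smooth, so no further blow-up is needed. By
Theorem~\ref{th:double}, it suffices to show that $D$ has a full exceptional
collection and that $K_0(W)\to K_0(D)$ is surjective.

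For the simple singularities in the statement, the curve $C_0$ has a single
branch. Hence $G_0(C)=\bZ[\cO_C]$ by \eqref{eq:generators}, and we conclude by
\eqref{eq:cone} and Lemma~\ref{lm:exceptional}.

In the Brieskorn--Pham case, take $h=\prod a_i$ and $w_i=h/a_i$. The exponents
are pairwise coprime, so for $\nu=1$ the stack $D$ is the Geigle--Lenzing
projective space with weights $(a_0,\dots,a_n)$. It has a full exceptional
collection consisting of line bundles $\cO_D(i)$ \cite{HIMO}, and the same then
holds for every $\nu$. These line bundles extend to $W$.
\end{proof}

\end{document}
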